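\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theoA}{Theorem A}

\DeclareMathOperator{\infspec}{inf\,spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TL}{\mathbb{T}^3_L}
\newcommand{\EL}{\mathcal{E}_L}
\newcommand{\FL}{\mathcal{F}_L}
\newcommand{\GL}{\mathcal{G}_L}
\newcommand{\HL}{\mathbb{H}_L}
\newcommand{\HM}{\mathbb{H}^M}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Polaron on the Torus: A Short Proof]{A Short Proof of the Quantum Correction to the Pekar Energy on the Torus}
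\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feliciangeli and Seiringer on the two-term strong-coupling expansion of the ground state energy of the Fr\"ohlich polaron on a three-dimensional torus. The proof uses neither a Gross transformation nor collective coordinates, and it improves both remainder estimates.
\end{abstract}

\maketitle

\section{Introduction}

An electron in a polar crystal polarizes its surroundings and is attracted by the polarization it has created. Fr\"ohlich's model describes this effect by coupling the electron linearly, with strength $\alpha$, to a quantized phonon field. As $\alpha\to\infty$ the field becomes classical, and in suitable units the ground state energy converges to the minimum of the Pekar functional \cite{DV,LT}.

The next term is of order $\alpha^{-2}$ and is the zero-point energy of the small oscillations of the field \cite{Al}. It was established by Frank and Seiringer \cite{FrS} in bounded domains, and by Feliciangeli and Seiringer \cite{FeS} on a large torus. The proof in \cite{FeS} overcomes two obstacles. The ultraviolet singularity is treated, as in \cite{FrS}, by a triple Lieb--Yamazaki commutator and a Gross transformation. The zero modes due to translations are treated by a diffeomorphism that straightens the manifold of Pekar minimizers, together with an $\alpha$-dependent family of norms.

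Later work developed other methods. Brooks and Seiringer \cite{BS} proved the lower bound on $\R^3$, with error $\alpha^{-2-s}$ for $s<1/29$. They localize near a single minimizer by means of a de Finetti type theorem, and use the same ultraviolet analysis and a nonlinear symplectic transformation. The upper bound on $\R^3$ is contained in \cite{MMS}. In bounded domains, where there are no zero modes, Brooks and Mitrouskas \cite{BM} derived the two-term expansion from a condensation estimate and a Feshbach--Schur decomposition. Mitrouskas \cite{Mi} treated excited eigenvalues on $\R^3$, building on \cite{BS} and on a collective coordinate for the phonons.

Here we show that on the torus both obstacles disappear once one has a sufficiently sharp a priori bound. We prove that, in the norm of $H^{-3/2}$, the mean square distance of the field from the Pekar minimizers is $O(\alpha^{-2}\log\alpha)$. This bound, which to our knowledge is new, comes from a single Lieb--Yamazaki estimate \cite{LY} carried out in the ground state representation of the Pekar electron. The usual harmonic approximation then gives the theorem of \cite{FeS}, with smaller errors. Apart from textbook facts, the only result we use without proof is the coercivity of the classical Pekar functional on $\R^3$, which is also an input in \cite{FeS}.

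\section{Setting and Main Results}

\subsection{The Model}
Let $\TL=\R^3/L\mathbb{Z}^3$. Negative powers of the Laplacian on $\TL$ are defined to vanish on constants, and $f^y=f(\cdot-y)$ denotes a translate. Let $(w_n)_{n\ge0}$ be the orthonormal basis of $L^2(\TL)$ consisting of sines and cosines, with wave vectors $k_n\in\frac{2\pi}L\mathbb{Z}^3$ and $w_0$ constant. The Fr\"ohlich Hamiltonian is
\begin{equation}\label{eq:H}
\HL=-\Delta_x+\N-\sum_{n\ge1}\frac{w_n(x)}{|k_n|}\,(a_n+a_n^\dagger),\qquad \N=\sum_{n\ge0}a_n^\dagger a_n .
\end{equation}
It acts on the tensor product of $L^2(\TL)$ with the bosonic Fock space over $L^2(\TL)$, and
\[
[a_m,a_n^\dagger]=\hbar\,\delta_{mn},\qquad \hbar:=\alpha^{-2}.
\]
This is the operator of \cite{FeS}, written in a real basis. The sum in \eqref{eq:H} converges in the sense of quadratic forms, see Section \ref{sec:cutoff}.

\subsection{Pekar Functionals}
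For $L^2$-normalized $\psi\in H^1(\TL)$ and real $\varphi\in L^2(\TL)$, the classical energy is
\[
\GL(\psi,\varphi)=\la\psi,h_\varphi\psi\ra+\|\varphi\|_2^2,\qquad h_\varphi=-\Delta+V_\varphi,\qquad V_\varphi=-2(-\Delta)^{-1/2}\varphi .
\]
With $\sigma_\psi=(-\Delta)^{-1/2}|\psi|^2$ we have
\begin{equation}\label{eq:square}
\GL(\psi,\varphi)=\EL(\psi)+\|\varphi-\sigma_\psi\|_2^2,\qquad \EL(\psi):=\|\nabla\psi\|_2^2-\|\sigma_\psi\|_2^2 .
\end{equation}
We set $\FL(\varphi)=\inf_\psi\GL(\psi,\varphi)$ and $e_L=\inf\EL=\inf\FL$. All infima over $\psi$ may be restricted to $\psi\ge0$. The next two statements are versions of \cite[Theorem 2.3 and Corollary 2.4]{FeS}. We prove them in Section \ref{sec:EL}.

\begin{theo}[Coercivity of $\EL$]\label{th:E}
There are $L_1,\kappa>0$ such that, for $L>L_1$, the functional $\EL$ has a minimizer $0<\psi_L\in C^\infty(\TL)$, and every normalized $0\le f\in H^1(\TL)$ satisfies
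\[
\EL(f)-e_L\ge\kappa\min_{y\in\TL}\|f-\psi_L^y\|_{H^1}^2 .
\]
\end{theo}

\begin{cor}[Coercivity of $\FL$]\label{cor:F}
For $L>L_1$ the field $\varphi_L=\sigma_{\psi_L}$ minimizes $\FL$, and there is $\tau>0$ such that
\begin{equation}\label{eq:P}
\FL(\varphi)-e_L\ge\tau\min_{y\in\TL}\|\varphi-\varphi_L^y\|_2^2\qquad\text{for all real }\varphi\in L^2(\TL).
\end{equation}
\end{cor}

In particular, $\varphi_L$ is the only minimizer up to translations. The operator
\begin{equation}\label{eq:A}
A=h_{\varphi_L}+\|\varphi_L\|_2^2-e_L
\end{equation}
is non-negative, with kernel spanned by $\psi_L$. Let $R$ be its inverse on $\{\psi_L\}^\perp$, extended by $R\psi_L=0$, and let
\[
K=4(-\Delta)^{-1/2}\psi_L\,R\,\psi_L(-\Delta)^{-1/2},
\]
where $\psi_L$ acts by multiplication. Lemma \ref{lem:hess} shows that $K$ is trace class, that $0\le K\le1$, and that $1-K$ is the Hessian of $\FL$ at $\varphi_L$.

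\subsection{Main Result}

\begin{theo}\label{th:main}
Let $L>L_1$ or, more generally, let $L>0$ be such that \eqref{eq:P} holds for some minimizer $\varphi_L$ of $\FL$ and some $\tau>0$. Then there is $C_L>0$ such that, for large $\alpha$,
\begin{equation}\label{eq:main}
-C_L\alpha^{-2/5}\le\alpha^2\big(\infspec\HL-e_L\big)+\frac12\Tr\big(1-\sqrt{1-K}\big)\le C_L\alpha^{-2/3}.
\end{equation}
\end{theo}

In the general case, $\psi_L$ denotes the positive ground state of $h_{\varphi_L}$. Theorem \ref{th:main} contains \cite[Theorem 2.5]{FeS}, where the errors are $\alpha^{-1/7}$ on the left and $\alpha^{-2/11}$ on the right. Since \eqref{eq:P} is the only hypothesis, it does not matter how our threshold $L_1$ compares with the one in \cite{FeS}. As there, no uniformity in $L$ is claimed.

\subsection{Proof Strategy and Structure of the Paper}
Section \ref{sec:pekar} treats the classical problem. We follow \cite{FeS} in comparing $\TL$ with $\R^3$, but obtain uniqueness and coercivity together from one compactness argument, in the manner of \cite{BE}.

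In Section \ref{sec:proof} we write the Hamiltonian as a semiclassical Schr\"odinger operator in the field variables, as in \cite{FrS,FeS}. The upper bound (Section \ref{sec:upper}) is a Gaussian computation. Section \ref{sec:cutoff} contains the weighted Lieb--Yamazaki estimate. Section \ref{sec:lower} derives from it the a priori bound, Proposition \ref{prop:apriori}. This bound depends only logarithmically on the ultraviolet cutoff. The cutoff can therefore be any power of $\alpha$, and a crude estimate of its cost is enough. The bound is also sharp enough to let us confine the field to a ball of radius $\hbar^{2/5}$ around a \emph{single} minimizer. On such a ball the error in the quadratic approximation is $O(\hbar^{6/5})$, so the zero modes need no separate treatment.

\section{Properties of the Pekar Functionals}\label{sec:pekar}

We write $D_L(\rho,\rho')=\la\rho,(-\Delta)^{-1}\rho'\ra$ and $D_L(\rho)=D_L(\rho,\rho)$, so that $\|\sigma_f\|_2^2=D_L(|f|^2)$. The index $L=\infty$ refers to $\R^3$.

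\subsection{The Full-Space Pekar Functional}
The following result rests on the uniqueness theorem of Lieb \cite{Li} and the non-degeneracy theorem of Lenzmann \cite{Le}. Up to scaling, the inequality is \cite[Lemma 2.6]{FRS}.

\begin{theoA}
One has $e_\infty<0$, and $\mathcal{E}_\infty$ has a positive minimizer $\psi_\infty\in H^2(\R^3)$. There is $c>0$ such that every normalized $f\in H^1(\R^3)$ satisfies
\[
\mathcal{E}_\infty(f)-e_\infty\ge c\inf_{y\in\R^3,\ \theta\in\R}\|f-e^{i\theta}\psi_\infty^y\|_{H^1}^2 .
\]
\end{theoA}

Let $\mu_\infty=e_\infty-D_\infty(\psi_\infty^2)<0$. Suppose that $u\in H^1(\R^3)$ is real and $L^2$-orthogonal to $\psi_\infty$ and its three partial derivatives. Then $f=(\psi_\infty+tu)/\|\psi_\infty+tu\|_2$ has $L^2$-distance $|t|\|u\|_2+o(t)$ from the set of minimizers. Expanding Theorem A to second order in $t$ gives
\begin{equation}\label{eq:nondeg}
\|\nabla u\|_2^2-\mu_\infty\|u\|_2^2-2D_\infty(\psi_\infty^2,u^2)-4D_\infty(\psi_\infty u)\ge c\|u\|_2^2 .
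\end{equation}

\subsection{Study of $\EL$ and Proof of Theorem \ref{th:E}}\label{sec:EL}
In this subsection functions are real, and constants are independent of $L\ge1$.

\subsubsection{Preliminary Results}
The Sobolev inequality $\|f\|_6\le C\|\nabla f\|_2$ for functions of mean zero on $\TL$ is scale invariant. It implies $\|f\|_6\le C\|f\|_{H^1}$ for all $f$ and, by duality, $D_L(\rho)\le C\|\rho\|_{6/5}^2$. H\"older's inequality then gives
\begin{equation}\label{eq:sigma}
\|\sigma_f-\sigma_g\|_2\le C\|f+g\|_2\,\|f-g\|_2^{1/2}\|f-g\|_{H^1}^{1/2}.
\end{equation}
Taking $g=0$ we find, for normalized $f$,
\begin{equation}\label{eq:H1}
\EL(f)\ge\tfrac12\|f\|_{H^1}^2-C .
\end{equation}
The constant function shows that $e_L\le0$. By \eqref{eq:sigma}, \eqref{eq:H1} and Rellich's theorem, $\EL$ has a minimizer $\psi\ge0$. By \eqref{eq:square} it is a ground state of $h_{\sigma_\psi}$, with eigenvalue $\mu=e_L-D_L(\psi^2)$. It is smooth by elliptic regularity, and strictly positive by the maximum principle. Putting $\varphi=\sigma_\psi$ in \eqref{eq:square}, we obtain for every normalized $f$ the identity
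\begin{equation}\label{eq:exact}
\EL(f)-e_L=\la f-\psi,(h_{\sigma_\psi}-\mu)(f-\psi)\ra-D_L(f^2-\psi^2).
\end{equation}

To compare different tori, we regard a function on $\TL$ as a function on $\R^3$ that vanishes outside $Q_L=[-L/2,L/2)^3$. Derivatives are taken before this extension. The convolution kernel of $(-\Delta)^{-1}$ on $\TL$ is $G_L(x)=L^{-1}G_1(x/L)$. The function $G_1(x)-(4\pi|x|)^{-1}$ has constant Laplacian on $(-1,1)^3$, and is therefore bounded on $Q_1$. Hence, as observed in \cite{FeS},
\begin{equation}\label{eq:green}
\big|G_L(x-x')-(4\pi|x-x'|_L)^{-1}\big|\le C/L,
\end{equation}
where $|x-x'|_L$ is the distance on $\TL$. In the next two lemmas, $L_n\to\infty$.

\begin{lem}\label{lem:pot}
Let $\rho_n\in L^2(\mathbb{T}^3_{L_n})$ converge to $\rho$ in $L^1\cap L^2(\R^3)$. Then $G_{L_n}*\rho_n\to G_\infty*\rho$ uniformly on $\R^3$, and the limit vanishes at infinity.
\end{lem}

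\begin{proof}
By \eqref{eq:green}, the convolutions are uniformly bounded maps from $L^1\cap L^2$ to $L^\infty$. We may thus assume that $\rho_n=\rho\in C_c(\R^3)$. For $|x|\le L_n/4$ and large $n$, the two potentials differ by $O(1/L_n)$ by \eqref{eq:green}. For $|x|>L_n/4$, both are $O(1/L_n)$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $0\le f_n\in H^1(\mathbb{T}^3_{L_n})$ be normalized, with $\mathcal{E}_{L_n}(f_n)-e_{L_n}\to0$. Then $e_{L_n}\to e_\infty$ and, after translations on the tori, $f_n\to\psi_\infty$ in $L^2(\R^3)$.
\end{lem}

\begin{proof}
Trial functions in $C_c^\infty(\R^3)$ and \eqref{eq:green} give $\limsup e_{L_n}\le e_\infty$. By \eqref{eq:H1}, $f_n$ is bounded in $H^1$. Write $L=L_n$. The points of $Q_L$ within distance $2\sqrt L$ of $\partial Q_L$ make up a fraction $O(L^{-1/2})$ of its volume. Averaging over translations, we may assume that the integral of $f_n^2$ over this layer is $O(L^{-1/2})$.

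Let $0\le j_n\le1$ equal $1$ off the layer and $0$ within distance $\sqrt L$ of $\partial Q_L$, with $|\nabla j_n|\le L^{-1/2}$. Then $g_n=j_nf_n\in H^1(\R^3)$ satisfies
\[
\|g_n-f_n\|_2\to0,\qquad\|\nabla g_n\|_2\le\|\nabla f_n\|_2+L^{-1/2}.
\]
For $x,x'$ in the support of $g_n$, either $|x-x'|_L=|x-x'|$ or $|x-x'|_L\ge2\sqrt L$. Thus \eqref{eq:sigma} and \eqref{eq:green} give
\[
D_L(f_n^2)=D_L(g_n^2)+o(1)\le D_\infty(g_n^2)+o(1).
\]
It follows that $e_\infty\le\mathcal{E}_\infty(g_n/\|g_n\|_2)\le e_{L_n}+o(1)$, so $e_{L_n}\to e_\infty$. Since $g_n\ge0$, Theorem~A provides $y_n$ such that $g_n(\cdot+y_n)\to\psi_\infty$ in $L^2(\R^3)$. The translate $f_n^{-y_n}$ on the torus dominates $g_n(\cdot+y_n)$ on $Q_L$. Hence $\liminf\la f_n^{-y_n},\psi_\infty\ra\ge1$, which proves the claim because both functions are normalized.
\end{proof}

\subsubsection{Coercivity}

\begin{proof}[Proof of Theorem \ref{th:E}]
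If the theorem fails, there are $L_n\to\infty$, positive minimizers $\psi_n$ of $\mathcal{E}_{L_n}$, and normalized $f_n\ge0$ such that
\begin{equation}\label{eq:contra}
\mathcal{E}_{L_n}(f_n)-e_{L_n}<\frac1n\min_y\|f_n-\psi_n^y\|_{H^1}^2 .
\end{equation}
By \eqref{eq:H1} both sequences are bounded in $H^1$, so Lemma \ref{lem:comp} applies to both. Translate $\psi_n$ so that $\psi_n\to\psi_\infty$ in $L^2$. Then translate $f_n$ so as to minimize $\|f_n-\psi_n\|_2$, which ensures that $f_n\to\psi_\infty$ in $L^2$ as well. Put $u_n=(f_n-\psi_n)/\|f_n-\psi_n\|_{H^1}$. The normalization and the choice of translation give
\begin{equation}\label{eq:orth}
\la u_n,f_n+\psi_n\ra=0,\qquad\la\partial_iu_n,\psi_n\ra=0\quad(i=1,2,3).
\end{equation}
With $\mu_n=e_{L_n}-D_{L_n}(\psi_n^2)$, we obtain from \eqref{eq:exact} and \eqref{eq:contra}
\begin{equation}\label{eq:un}
\|\nabla u_n\|_2^2-\mu_n\|u_n\|_2^2\le2D_{L_n}(\psi_n^2,u_n^2)+D_{L_n}\big((f_n+\psi_n)u_n\big)+\frac1n .
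\end{equation}

Along a subsequence, $u_n$ converges in $L^2_{\rm loc}$ to some $u\in H^1(\R^3)$, and $u_n\rightharpoonup u$, $\nabla u_n\rightharpoonup\nabla u$ in $L^2(\R^3)$. By \eqref{eq:orth}, $u$ is orthogonal to $\psi_\infty$ and its partial derivatives. Moreover, $\psi_n^2\to\psi_\infty^2$ and $(f_n+\psi_n)u_n\to2\psi_\infty u$ in $L^1$. These sequences are bounded in $L^3$, so they also converge in $L^2$. By Lemma \ref{lem:pot}, $\mu_n\to\mu_\infty<0$, and the right side of \eqref{eq:un} tends to
\[
2D_\infty(\psi_\infty^2,u^2)+4D_\infty(\psi_\infty u).
\]
For the first term we used that $G_\infty*\psi_\infty^2$ vanishes at infinity. Weak lower semicontinuity and \eqref{eq:nondeg} now force $u=0$. The right side of \eqref{eq:un} therefore tends to $0$, while the left side is at least $\min\{1,-\mu_n\}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:F}]
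We argue as in \cite[Lemma 2.7]{FRS}. By \eqref{eq:square}, $\varphi_L$ is a minimizer. For normalized $f\ge0$, Theorem \ref{th:E} together with \eqref{eq:square} and \eqref{eq:sigma} gives a point $y$ such that
\[
\GL(f,\varphi)-e_L\ge c\|\sigma_f-\varphi_L^y\|_2^2+\|\varphi-\sigma_f\|_2^2\ge\frac c{1+c}\|\varphi-\varphi_L^y\|_2^2 .
\]
Taking the infimum over $f$ proves \eqref{eq:P}.
\end{proof}

\subsection{Study of $\FL$}
From now on $L$ and $\varphi_L$ are fixed as in Theorem \ref{th:main}, fields are real, and constants may depend on $L$. By \eqref{eq:square}, $\varphi_L=\sigma_{\psi_L}$. As above, $\psi_L$ and $\varphi_L$ are smooth and $\psi_L>0$. For a field $\eta$ we put
\[
W_\eta=V_\eta-\la\psi_L,V_\eta\psi_L\ra=V_\eta+2\la\varphi_L,\eta\ra,\qquad\|\eta\|_*=\|(1-\Delta)^{-3/4}\eta\|_2\le\|\eta\|_2 .
\]
By \eqref{eq:A}, $\FL(\varphi_L+\eta)-e_L$ is the lowest eigenvalue of
\begin{equation}\label{eq:B}
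B_\eta:=h_{\varphi_L+\eta}+\|\varphi_L+\eta\|_2^2-e_L=A+W_\eta+\|\eta\|_2^2 .
\end{equation}
The function $u_\eta=RV_\eta\psi_L$ is orthogonal to $\psi_L$ and satisfies $Au_\eta=W_\eta\psi_L$ and $\la u_\eta,Au_\eta\ra=\la\eta,K\eta\ra$. Consequently
\begin{equation}\label{eq:trial}
\la\psi_L-u_\eta,(A+W_\eta)(\psi_L-u_\eta)\ra=-\la\eta,K\eta\ra+\la u_\eta,W_\eta u_\eta\ra .
\end{equation}

\begin{lem}\label{lem:hess}
We have
\begin{equation}\label{eq:K}
c\|u_\eta\|_{H^1}^2\le\la\eta,K\eta\ra\le C\|\eta\|_{H^{-2}}^2
\end{equation}
and, if $\|\eta\|_*$ is small enough,
\begin{equation}\label{eq:taylor}
\big|\infspec(A+W_\eta)+\la\eta,K\eta\ra\big|\le C\|\eta\|_*^3 .
\end{equation}
In particular, $K$ is trace class, $1-K$ is the Hessian of $\FL$ at $\varphi_L$, and $0\le K\le1$.
\end{lem}

\begin{proof}
The operator $A$ has a bounded potential and a spectral gap, so $\la v,Av\ra\ge c\|v\|_{H^1}^2$ for $v\perp\psi_L$. This gives the first inequality in \eqref{eq:K}, and also $\la\eta,K\eta\ra\le C\|V_\eta\psi_L\|_{H^{-1}}^2$. The second follows because multiplication by $\psi_L$ is bounded on $H^{-1}$.

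Write $V_\eta=\dv Y$ with $Y=\nabla\Delta^{-1}V_\eta$. The embedding $H^{1/2}\subset L^3$ gives $\|Y\|_3\le C\|\eta\|_*$, and an integration by parts gives $|\la v,V_\eta v\ra|\le2\|Y\|_3\|v\|_6\|\nabla v\|_2$ for all $v\in H^1$. Hence
\[
|\la v,W_\eta v\ra|\le C\|\eta\|_*\la v,Av\ra\qquad\text{for }v\perp\psi_L .
\]
The upper bound on the infimum in \eqref{eq:taylor} now follows from \eqref{eq:trial} and \eqref{eq:K}. For the lower bound, write a normalized $f$ as $t\psi_L+v$, with $v\perp\psi_L$ and $|t|\le1$. Then
\begin{align*}
\la f,(A+W_\eta)f\ra&=\la v,(A+W_\eta)v\ra+2\operatorname{Re}\big(t\la v,Au_\eta\ra\big)\\
&\ge(1-C\|\eta\|_*)\la v,Av\ra-2\la v,Av\ra^{1/2}\la\eta,K\eta\ra^{1/2}\ge-\frac{\la\eta,K\eta\ra}{1-C\|\eta\|_*}.
\end{align*}
By \eqref{eq:K}, this proves \eqref{eq:taylor}. Finally, \eqref{eq:K} gives $\Tr K\le C\sum_n(1+|k_n|^2)^{-2}<\infty$. Equations \eqref{eq:B} and \eqref{eq:taylor} identify the Hessian, which is non-negative since $\varphi_L$ is a minimizer.
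\end{proof}

The next lemma is the only place where \eqref{eq:P} is used. It does not require $\zeta$ to be small.

\begin{lem}\label{lem:coerc}
There is $c_0>0$ such that
\[
B_\zeta\ge c_0\big(A+\|\zeta\|_2^2\big)\qquad\text{whenever}\qquad\min_y\|\varphi_L+\zeta-\varphi_L^y\|_2=\|\zeta\|_2 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:P}, $B_\zeta\ge\tau\|\zeta\|_2^2$. Moreover, $0\le B_{2\zeta}=2B_\zeta-A+2\|\zeta\|_2^2$. Therefore $A+\|\zeta\|_2^2\le(2+3/\tau)B_\zeta$.
\end{proof}

Of the geometry of the set of minimizers we need only a doubling property.

\begin{lem}\label{lem:doubling}
The volume $m(r)$ of $\{y\in\TL:\|\varphi_L^y-\varphi_L\|_*\le r\}$ satisfies $0<m(6r)\le Cm(r)$ for all $r>0$.
\end{lem}

\begin{proof}
We may assume $\varphi_L\ne0$. Let $S$ be the set of wave vectors at which $\varphi_L$ has a non-zero Fourier coefficient, and let $b_1,\dots,b_\nu$ be a basis of the lattice generated by $S$. Each $b_j$ is a finite integer combination of elements of $S$, and each $k\in S$ is an integer combination of the $b_j$ with coefficients $O(|k|)$. Since $k\mapsto|e^{ik\cdot y}-1|$ is even and subadditive, $\|\varphi_L^y-\varphi_L\|_*$ is bounded above and below by positive multiples of $\max_j|e^{ib_j\cdot y}-1|$. The map $y\mapsto(e^{ib_j\cdot y})_j$ is a continuous homomorphism from $\TL$ onto $(S^1)^\nu$, so it preserves normalized Haar measure. Thus $m(r)$ is comparable to $\min\{r,1\}^\nu$.
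\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

In this section $\hbar$ is small, and constants depend neither on $\hbar$ nor on the cutoff $M\ge1$. Let $X_M$ be the real span of the $w_n$ with $0<|k_n|\le M$, and $P_M$ the orthogonal projection onto it. For a variable $\eta$ in a finite-dimensional Euclidean space $X$, with orthonormal coordinates $\eta_n$, we write
\[
\N_\eta=\sum_n\Big(\eta_n-\frac\hbar2\partial_{\eta_n}\Big)\Big(\eta_n+\frac\hbar2\partial_{\eta_n}\Big)=-\frac{\hbar^2}4\Delta_\eta+\|\eta\|_2^2-\frac\hbar2\dim X .
\]
For every operator $0\le T\le1$ on $X$, the ground state energy of the harmonic oscillator gives
\begin{equation}\label{eq:osc}
\N_\eta-\la\eta,T\eta\ra\ge-\frac\hbar2\Tr\big(1-\sqrt{1-T}\big)\ge-\frac\hbar2\Tr T .
\end{equation}

Restrict the form of $\HL$ to states in which all modes outside $X_M$ are empty. In the representation $a_n=\varphi_n+\frac\hbar2\partial_{\varphi_n}$, where $\varphi=\sum\varphi_nw_n\in X_M$, the result is the Schr\"odinger operator
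\[
\HM=h_\varphi+\N_\varphi\qquad\text{on }L^2(\TL\times X_M).
\]
It is invariant under $(x,\varphi)\mapsto(x+y,\varphi^y)$. Its potential is smooth and confining, so it has a lowest eigenvalue $E_M$, and $E_M\ge\infspec\HL$. In the variable $\eta=\varphi-P_M\varphi_L$, equation \eqref{eq:B} gives
\begin{equation}\label{eq:shift}
\HM-e_L=A+W_\eta+\N_\eta+r_M,\qquad\|r_M\|_\infty\le C/M .
\end{equation}
Here $r_M=-V_{(1-P_M)\varphi_L}-\|(1-P_M)\varphi_L\|_2^2$, which is small because $\varphi_L$ is smooth and has mean zero.

Finally, let $K_M$ be the compression of $K$ to $X_M$. Since $K$ vanishes on constants, the min-max principle shows that the eigenvalues of $K_M$ increase to those of $K$ as $M\to\infty$. Hence
\begin{equation}\label{eq:gamma}
\gamma_M:=\tfrac12\Tr\big(1-\sqrt{1-K_M}\big)\ \nearrow\ \gamma:=\tfrac12\Tr\big(1-\sqrt{1-K}\big).
\end{equation}

\subsection{Upper Bound}\label{sec:upper}
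As in \cite{MMS,BM}, we correct the electron state to first order in the field. Choose orthonormal coordinates $\eta_n$ on $X_M$ in which $K_M$ is diagonal, with eigenvalues $t_n\in[0,1]$. Then $u_\eta=\sum\eta_nu_n$, and \eqref{eq:K} gives $\sum\|u_n\|_2^2\le C\sum t_n\le C$. For $0<\delta\le1/2$ put $\omega_n=\max\{\sqrt{1-t_n},\delta\}$, so that
\begin{equation}\label{eq:omega}
0\le1-\omega_n\le t_n,\qquad1-t_n\le\omega_n^2,\qquad\omega_n\le\sqrt{1-t_n}+2\delta t_n .
\end{equation}
Let $\xi$ be the $L^2$-normalized positive multiple of $\exp(-\hbar^{-1}\sum\omega_n\eta_n^2)$, and take
\[
\Psi(x,\eta)=\big(\psi_L(x)-u_\eta(x)\big)\,\xi(\eta).
\]
Under the measure $\xi^2d\eta$, the $\eta_n$ are independent centered Gaussians with variances $\hbar/(4\omega_n)\le\hbar/\delta$. In particular, $1\le\|\Psi\|^2\le1+C\hbar/\delta$. The last term in \eqref{eq:trial} is odd in $\eta$, so
\[
\la\Psi,(A+W_\eta)\Psi\ra=-\sum_n\frac{\hbar\,t_n}{4\omega_n}.
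\]
Next,
\[
\Big(\eta_n+\frac\hbar2\partial_{\eta_n}\Big)\Psi=(1-\omega_n)\eta_n\psi_L\xi-\Big((1-\omega_n)\eta_nu_\eta+\frac\hbar2u_n\Big)\xi .
\]
The two terms are orthogonal in $x$. Since $\|\eta_nu_\eta\xi\|^2\le3(\hbar/\delta)^2\sum_j\|u_j\|_2^2$, the second has squared norm at most $C(\hbar/\delta)^2t_n$. Summing over $n$ and using \eqref{eq:omega}, we get
\[
\la\Psi,(A+W_\eta+\N_\eta)\Psi\ra\le\hbar\sum_n\frac{(1-\omega_n)^2-t_n}{4\omega_n}+\frac{C\hbar^2}{\delta^2}\le\frac\hbar2\sum_n(\omega_n-1)+\frac{C\hbar^2}{\delta^2}.
\]
By \eqref{eq:omega} again, this is at most $-\hbar\gamma_M+C\hbar\delta+C\hbar^2\delta^{-2}$. Choose $\delta=\hbar^{1/3}$ and divide by $\|\Psi\|^2$. With \eqref{eq:shift} this yields
\begin{equation}\label{eq:upper}
E_M\le e_L-\hbar\gamma_M+C\hbar^{4/3}+C/M .
\end{equation}
Letting $M\to\infty$ proves the upper bound in \eqref{eq:main}.

\subsection{The Cutoff Hamiltonian}\label{sec:cutoff}
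For constant $g$, the following lemma is the estimate of Lieb and Yamazaki \cite{LY}. For $g=\psi_L$ it bounds $W_\eta$ in terms of $A_g=A$. The gain is that $A$, unlike $-\Delta$, annihilates the Pekar state.

\begin{lem}\label{lem:LY}
Let $0<g\in C^\infty(\TL)$ be normalized, and let $A_g=-\Delta+(\Delta g)/g$. There is $C_g>0$ such that, for all $1\le\Lambda<M$ and $\varepsilon>0$,
\[
\pm\big(V_\eta-\la g,V_\eta g\ra\big)\le\varepsilon A_g+\frac{C_g}{\varepsilon\Lambda}(\N_\eta+\hbar)
\]
as forms on functions of $x\in\TL$ and $\eta\in X_M\ominus X_\Lambda$.
\end{lem}

\begin{proof}
Put $\rho=g^2$ and $U_\eta=V_\eta-\la g,V_\eta g\ra$. Since $\rho U_\eta$ has mean zero, the vector field $F_\eta=\rho^{-1}\nabla\Delta^{-1}(\rho U_\eta)$ satisfies $\dv(\rho F_\eta)=\rho U_\eta$. For fixed $\eta$ and $f\in H^1(\TL)$, an integration by parts gives
\[
|\la gf,U_\eta gf\ra|\le2\int\rho\,|F_\eta|\,|f|\,|\nabla f|\le\varepsilon\int\rho|\nabla f|^2+\frac1\varepsilon\int|F_\eta|^2|gf|^2 .
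\]
As $\int\rho|\nabla f|^2=\la gf,A_ggf\ra$, this says that $\pm U_\eta\le\varepsilon A_g+\varepsilon^{-1}|F_\eta(x)|^2$.

It remains to bound $F_\eta$. Write $\rho=\sum_p\rho_pe^{ip\cdot x}$. For wave vectors with $p+k\ne0$ we have $|k|\le C(1+|p|)|p+k|$. Since $\rho$ is smooth, it follows for $k\ne0$ that
\[
\big\|\nabla\Delta^{-1}(\rho e^{ik\cdot x})\big\|_\infty\le\sum_{p\ne-k}\frac{|\rho_p|}{|p+k|}\le\frac C{|k|},\qquad\Big|\int\rho e^{ik\cdot x}\Big|\le\frac C{|k|}.
\]
Because $V_{w_n}=-2|k_n|^{-1}w_n$, we obtain $\|F_{w_n}\|_\infty\le C|k_n|^{-2}$. For fixed $x$, each component of $F_\eta(x)$ is thus a linear form $\la b,\eta\ra$ with
\[
\|b\|_2^2\le C\sum_{|k_n|>\Lambda}|k_n|^{-4}\le C/\Lambda .
\]
By \eqref{eq:osc} with $T$ a projection of rank one, $\la b,\eta\ra^2\le\|b\|_2^2(\N_\eta+\hbar)$. This proves the lemma.
\end{proof}

Take $g$ constant and $\varepsilon=\Lambda^{-1/2}$, and let $\mathbb{S}=-\Delta_x+\N+1$. The terms of the interaction in \eqref{eq:H} with $\Lambda<|k_n|\le M$ then have a sum lying between $\pm C\Lambda^{-1/2}\mathbb{S}$. In particular, the series converges on the form domain of $\mathbb{S}$. For fixed $\Lambda$, the finitely many terms with $|k_n|\le\Lambda$ are bounded by $\frac14\N+C_\Lambda$. Choosing $\Lambda$ large, we see that the whole interaction is bounded by $\frac12\mathbb{S}+C$. This defines $\HL$ and shows that $\mathbb{S}\le2\HL+C$. Since $\infspec\HL\le C$ by \eqref{eq:upper}, the expectation of $\mathbb{S}$ along a minimizing sequence is bounded uniformly in $\hbar$. Removing the interaction with the modes $|k_n|>M$ therefore gives
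\begin{equation}\label{eq:cutoff}
\infspec\HL\ge E_M-CM^{-1/2}.
\end{equation}
From now on $M=\hbar^{-4}$, so that this error is $O(\hbar^2)$.

\subsection{Lower Bound}\label{sec:lower}

\subsubsection{The A Priori Bound}
For $\varphi\in X_M$ let
\[
d_y(\varphi)=\|\varphi-\varphi_L^y\|_*,\qquad d(\varphi)=\min_{y\in\TL}d_y(\varphi).
\]

\begin{prop}\label{prop:apriori}
We have $\HM\ge e_L+c\,d(\varphi)^2-C\hbar\log M$.
\end{prop}

\begin{proof}
Let $c_0$ be as in Lemma \ref{lem:coerc}. By Lemma \ref{lem:LY} with $g=\psi_L$ and $\varepsilon=c_0$, we can fix $\Lambda$, \emph{independently of $\hbar$}, such that
\begin{equation}\label{eq:high}
W_\eta\ge-c_0A-\tfrac12(\N_\eta+\hbar)\qquad\text{for }\eta\in X_M\ominus X_\Lambda .
\end{equation}
Split $\varphi=z+z'$ with $z=P_\Lambda\varphi$, and discard the non-negative term $-\frac{\hbar^2}4\Delta_z$ from $\HM$. What remains is, for each value of $z$, an operator $\mathbb{H}(z)$ in the variables $(x,z')$. It suffices to prove the stated inequality for each $\mathbb{H}(z)$, with constants independent of $z$.

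Fix $z$. Translations preserve $d$ and map $\mathbb{H}(z)$ unitarily to $\mathbb{H}(z^y)$. We may thus assume that $y\mapsto\|z-P_\Lambda\varphi_L^y\|_2$ is minimal at $y=0$. Put $\zeta=z-P_\Lambda\varphi_L$ and $\eta=z'-(P_M-P_\Lambda)\varphi_L$. Projecting onto $X_\Lambda$ shows that
\[
\|\varphi_L+\zeta-\varphi_L^y\|_2\ge\|z-P_\Lambda\varphi_L^y\|_2\ge\|\zeta\|_2\qquad\text{for all }y,
\]
so Lemma \ref{lem:coerc} applies to $\zeta$. Combining it with \eqref{eq:shift} and \eqref{eq:high}, we find
\[
\mathbb{H}(z)-e_L=B_\zeta+W_\eta+\N_\eta-\frac\hbar2\dim X_\Lambda+r_M\ge c_0\|\zeta\|_2^2+\frac12\N_\eta-C\hbar .
\]
The trace of $T=(1-\Delta)^{-3/2}$ over $X_M$ is at most $C\log M$. Hence \eqref{eq:osc} gives
\[
d(\varphi)^2\le\|\zeta\|_*^2+\|\eta\|_*^2+\|(1-P_M)\varphi_L\|_*^2\le\|\zeta\|_2^2+\N_\eta+C\hbar\log M .
\]
The last two inequalities prove the proposition.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:main}, Lower Bound}
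We localize at the scale $\ell=\hbar^{2/5}$ familiar from the harmonic approximation \cite{Si}, and average over the center of the localization as in \cite{LT}. Let $\Psi$ be a normalized ground state of $\HM$. By Proposition \ref{prop:apriori} and \eqref{eq:upper}, $\la\Psi,d^2\Psi\ra\le C\hbar\log M=o(\ell^2)$. For small $\hbar$ we therefore have
\begin{equation}\label{eq:half}
\la\Psi,\mathbf{1}_{\{d\le\ell\}}\Psi\ra\ge\tfrac12 .
\end{equation}

Let $\chi_y(\varphi)=\max\{3\ell-d_y(\varphi),0\}$. This function is $1$-Lipschitz on $X_M$, so the eigenvalue equation gives
\begin{equation}\label{eq:IMS}
\la\chi_y\Psi,(\HM-E_M)\chi_y\Psi\ra=\frac{\hbar^2}4\la\Psi,|\nabla_\varphi\chi_y|^2\Psi\ra\le\frac{\hbar^2}4\la\Psi,\mathbf{1}_{\{d_y\le3\ell\}}\Psi\ra .
\end{equation}
On the support of $\chi_0$, the variable $\eta=P_M(\varphi-\varphi_L)$ of \eqref{eq:shift} satisfies $\|\eta\|_*\le3\ell$. By \eqref{eq:taylor}, $A+W_\eta\ge-\la\eta,K_M\eta\ra-C\ell^3$ there. Using \eqref{eq:shift}, then \eqref{eq:osc} with $T=K_M$, and then \eqref{eq:gamma}, we obtain
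\begin{equation}\label{eq:local}
\la\chi_y\Psi,\HM\chi_y\Psi\ra\ge\big(e_L-\hbar\gamma-C\ell^3\big)\|\chi_y\Psi\|^2
\end{equation}
for $y=0$. Only the support of $\chi_0\Psi$ was used, so \eqref{eq:local} holds for every $y$ by the translation invariance of $\HM$.

It remains to integrate over $y$. Fix $\varphi$. By the triangle inequality, $\{y:d_y(\varphi)\le3\ell\}$ has volume at most $m(6\ell)$. If $d(\varphi)\le\ell$, then $\{y:d_y(\varphi)\le2\ell\}$ has volume at least $m(\ell)$, and $\chi_y(\varphi)\ge\ell$ on this set. With \eqref{eq:half}, this gives
\[
\int_{\TL}\la\Psi,\mathbf{1}_{\{d_y\le3\ell\}}\Psi\ra\,dy\le m(6\ell),\qquad\int_{\TL}\|\chi_y\Psi\|^2\,dy\ge\tfrac12\ell^2m(\ell).
\]
From \eqref{eq:IMS}, \eqref{eq:local} and Lemma \ref{lem:doubling} we conclude that
\[
E_M\ge e_L-\hbar\gamma-C\ell^3-\frac{\hbar^2\,m(6\ell)}{2\ell^2\,m(\ell)}\ge e_L-\hbar\gamma-C\hbar^{6/5}.
\]
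By \eqref{eq:cutoff}, the same bound holds for $\infspec\HL$. Since $\hbar=\alpha^{-2}$, this is the lower bound in \eqref{eq:main}, and Theorem \ref{th:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Al} G.~R. Allcock, \emph{Strong-coupling theory of the polaron}, in: Polarons and Excitons (C.~G. Kuper and G.~D. Whitfield, eds.), Plenum Press, 1963, pp.~45--70.

\bibitem{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BM} M.~Brooks and D.~Mitrouskas, \emph{Asymptotic series for low-energy excitations of the Fr\"ohlich polaron at strong coupling}, Probab. Math. Phys. 6 (2025), 281--325.

\bibitem{BS} M.~Brooks and R.~Seiringer, \emph{The Fr\"ohlich polaron at strong coupling: Part I. The quantum correction to the classical energy}, Commun. Math. Phys. 404 (2023), 287--337.

\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, \emph{Asymptotics for the polaron}, Comm. Pure Appl. Math. 36 (1983), 505--528.

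\bibitem{FRS} D.~Feliciangeli, S.~Rademacher and R.~Seiringer, \emph{Persistence of the spectral gap for the Landau--Pekar equations}, Lett. Math. Phys. 111 (2021), Paper No.~19. Numbering as in arXiv:2009.06430.

\bibitem{FeS} D.~Feliciangeli and R.~Seiringer, \emph{The strongly coupled polaron on the torus: quantum corrections to the Pekar asymptotics}, Arch. Ration. Mech. Anal. 242 (2021), 1835--1906; arXiv:2101.12566.

\bibitem{FrS} R.~L. Frank and R.~Seiringer, \emph{Quantum corrections to the Pekar asymptotics of a strongly coupled polaron}, Comm. Pure Appl. Math. 74 (2021), 544--588.

\bibitem{Le} E.~Lenzmann, \emph{Uniqueness of ground states for pseudorelativistic Hartree equations}, Anal. PDE 2 (2009), 1--27.

\bibitem{Li} E.~H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. 57 (1977), 93--105.

\bibitem{LT} E.~H. Lieb and L.~E. Thomas, \emph{Exact ground state energy of the strong-coupling polaron}, Commun. Math. Phys. 183 (1997), 511--519.

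\bibitem{LY} E.~H. Lieb and K.~Yamazaki, \emph{Ground-state energy and effective mass of the polaron}, Phys. Rev. 111 (1958), 728--733.

\bibitem{Mi} D.~Mitrouskas, \emph{The excitation spectrum of the strongly coupled polaron}, preprint, arXiv:2612.45035.

\bibitem{MMS} D.~Mitrouskas, K.~My\'sliwy and R.~Seiringer, \emph{Optimal parabolic upper bound for the energy-momentum relation of a strongly coupled polaron}, Forum Math. Sigma 11 (2023), 1--52.

\bibitem{Si} B.~Simon, \emph{Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions}, Ann. Inst. H. Poincar\'e Sect. A 38 (1983), 295--308.

\end{thebibliography}

\end{document}
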